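\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\def\PP{\mathbb P^}
\def\NN{\mathbb N}
\def\Split{\mathrm{Split}}
\def\Sym{\mathrm{Sym}}
\def\reg{\mathrm{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{On the Hilbert function and the conductor of the variety of completely decomposable forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote} Abstract: Howe's conjecture predicted the Hilbert function of the variety $\Split_d(\PP n)$ of products of $d$ linear forms: the Foulkes--Howe map $\Sym^m(\Sym^dV)\to\Sym^d(\Sym^mV)$ should have maximal rank. The conjecture is false, and surjectivity is known for $m\ge d(d-1)$. We prove that, for fixed $n$ and $\varepsilon>0$, the prediction is asymptotically correct whenever $m\ge d^{1+\varepsilon}$ or $d\ge m^{1+\varepsilon}$. In particular the Hilbert function is asymptotic to the Hilbert polynomial from degree $d^{1+\varepsilon}$ on, and the exponent $1$ is optimal. We also prove an exact statement below the quadratic range: a multisymmetric polynomial of degree at most $w$ in each of $d$ vectors has degree at most $w+O(n^3d^{4/3}\log^3d)$ in the elementary multisymmetric polynomials.
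\end{quote}

\section*{Introduction}

Which polynomial conditions on the coefficients of a form of degree $d$ in $n+1$ variables follow from its being a product of linear forms? This question goes back to Brill, Gordan and Hadamard. Geometrically, it asks for the ideal of the variety $\Split_d(\PP n)$ of completely decomposable forms, also called the Chow variety of zero cycles. Brill found equations of degree $d+1$ that define it as a set (see \cite[Chapter 4]{GKZ}), but even its Hilbert function is unknown.

Arrondo and Bernardi \cite{AB} studied this variety by means of a reciprocity law for binary forms, which places it in the Pl\"ucker space of a Grassmannian. Its Hilbert function is governed by the extension of Hermite's reciprocity to more variables. If $\dim V=n+1$, there is a natural map
$$h_{m,d}:\Sym^m(\Sym^dV)\longrightarrow\Sym^d(\Sym^mV),$$
the Foulkes--Howe map, whose kernel is the part of degree $m$ of the ideal of $\Split_d(\PP n)$ (\cite{Ha}; see also \cite{La}). Its rank is therefore the value $H_{d,n}(m)$ of the Hilbert function. For $n=1$ it is Hermite's isomorphism. In connection with Foulkes' conjecture on plethysm, Howe \cite{Ho} suggested the following.

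\begin{conj}\label{howe} {\rm(\textbf{Howe})} The map $h_{m,d}$ is injective for $m\le d$ and surjective for $m\ge d$.
\end{conj}

This fails for $m=d=5$ (\cite{MN}, see also \cite{CIM}), so the problem is to find how much of it survives. Brion \cite{Br1,Br2} proved surjectivity for large $m$, with a very large effective bound. Hence the Hilbert polynomial of $\Split_d(\PP n)$ is
$$P_{d,n}(m)=\dim\Sym^d(\Sym^mV).$$
Manivel \cite{Ma} obtained results on the constituents with a very long first row, and McKay \cite{McK} showed that surjectivity propagates from $m\ge d$ to $m+1$. Recently, surjectivity was proved in \cite{OA} for $m\ge d(d-1)$. We refer to \cite{RSW} for a survey of this circle of questions.

Our first result is that Conjecture \ref{howe} is asymptotically true as soon as $m$ and $d$ differ by an arbitrarily small power.

\begin{theorem}\label{A} For every $n\ge1$ and $\varepsilon>0$ there is a constant $C=C(n,\varepsilon)$ such that
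\begin{enumerate}
\item[(i)] if $m\ge d^{1+\varepsilon}$, then $H_{d,n}(m)\ge(1-Cd/m)\,\dim\Sym^d(\Sym^mV)$;
\item[(ii)] if $d\ge m^{1+\varepsilon}$, then $H_{d,n}(m)\ge(1-Cm/d)\,\dim\Sym^m(\Sym^dV)$.
\end{enumerate}
\end{theorem}

Our second result controls every element of the cokernel. A symmetric polynomial of degree at most $w$ in each of $d$ scalar variables has degree at most $w$ in the elementary symmetric polynomials. For vector variables, the same assertion is equivalent to the surjectivity of $h_{w,d}$. We show that it holds for all $w$ up to a small additive term.

\begin{theorem}\label{B} There is an absolute constant $C$ with the following property. Let $d\ge2$ and $m\ge Cn^3d^{4/3}\log^3d$. Then every symmetric polynomial in $d$ vectors of $K^n$, of degree at most $w$ in each of them, is a polynomial of degree at most $w+m$ in the elementary multisymmetric polynomials.

Equivalently, for each point $p$, the function $F\mapsto F(p)^m$ lies in the conductor of the coordinate ring of $\Split_d(\PP n)$ in its normalization.
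\end{theorem}

The bound of \cite{OA} gives this with $m$ of order $d^2$, and for $n\ge2$ no $m<d-2$ works. Dually, for fixed $n$, the equations of $\Split_b(\PP n)$ of degree at most $b^{3/4-\varepsilon}$ vanish on linear spaces of almost full dimension (Corollary \ref{padded}). We do not prove that $h_{m,d}$ itself is surjective in the range of either theorem.

Section \ref{prelim} contains the notation and two lemmas that allow one to divide a product of linear forms by some of its factors. In section \ref{types} we prove Theorem \ref{A}. We follow the classical leading term proof of the theorem on symmetric functions. That argument breaks down when several exponents are close to each other, and we repair it at each such cluster separately (Proposition \ref{triangular}).

Section \ref{power} proves a truncated form of Theorem \ref{B}. Its main tool is that a matrix of power sums of $d$ points has rank at most $d$, which we apply to operators on an inverse system (Lemma \ref{rank}). In section \ref{conductor} we remove the truncation. The appendix discusses the sharpness of both theorems.

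\section{Preliminaries and first results}\label{prelim}

The ground field $K$ is algebraically closed of characteristic zero, and $V=K^{n+1}$. We consider $d$ linear forms with indeterminate coefficients,
$$L_j=z_{j0}x_0+\dots+z_{jn}x_n,\qquad j\in[d]=\{1,\dots,d\},$$
and write $z_j=(z_{j0},\dots,z_{jn})$. ``Symmetric'' means invariant under permutations of the vectors $z_j$. The product of two vector spaces of polynomials is the span of the products of their elements.

\begin{nota}{\rm If $\varphi$ is a form in $x_0,\dots,x_n$ whose coefficients are polynomials in the $z_j$, then $c(\varphi)$ is the span of its coefficients. This is also the span of its values $\varphi(p)$ for $p\in V$. For $J\subset[d]$ we put $W_J=c(\prod_{j\in J}L_j)$, and $W=W_{[d]}$. We denote by $S_j(a)$ the space of forms of degree $a$ in $z_j$. The map $p\mapsto L_j(p)$ identifies it with $\Sym^aV$. Finally,
$$B_m=W^m\ \subset\ A_m=\{\hbox{symmetric elements of }S_1(m)\cdots S_d(m)\}.$$
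}\end{nota}

Thus $A_m=\Sym^d(\Sym^mV)$, and $B_m$ is the image of $h_{m,d}$. The ring $\bigoplus B_m$ is the homogeneous coordinate ring of $\Split_d(\PP n)$, and $\bigoplus A_m$ is its normalization (\cite{Br1}, \cite{RSW}).

\begin{rem}\label{dual}{\rm The space $A_m$ is spanned by the products $F(z_1)\cdots F(z_d)$ with $F\in\Sym^mV$. The subspace $B_m$ is spanned by those in which $F$ is a product of linear forms. So a linear functional on $A_m$ is the same as a polynomial of degree $d$ in $F$, and $(A_m/B_m)^*$ is the part of degree $d$ of the ideal of $\Split_m(\PP n)$. In particular, the two parts of Theorem \ref{A} are equivalent.
}\end{rem}

We use the following result only for a bounded number of factors, so Brion's theorem would serve as well.

\begin{theorem}\label{quadratic} {\rm(\cite{OA})} If $m\ge d(d-1)$, then $B_m=A_m$.
\end{theorem}

The $\mathfrak{sl}_2$ argument in the next lemma is familiar from the work on propagation and stabilization of the Foulkes--Howe map (compare \cite{McK}, \cite{Ik}, \cite{OA}).

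\begin{lemma}\label{division} Let $I,J\subset[d]$ be disjoint, and let $a_j\ge|I|+|J|-1$ for all $j\in I$. Then, for every $t\ge0$,
$$W_{I\cup J}^t\prod_{j\in I}S_j(a_j)=W_J^t\prod_{j\in I}S_j(a_j+t).$$
\end{lemma}

\begin{proof} By iteration it suffices to treat $t=1$ and $I=\{j\}$. Put $k=|J|$ and $a=a_j\ge k$. The map
$$\Sym^{k+1}V\otimes\Sym^aV\to\Sym^kV\otimes\Sym^{a+1}V,\qquad p^{k+1}\otimes F\mapsto(k+1)\,p^k\otimes pF,$$
is the lowering operator of $\mathfrak{sl}_2$ on $\Sym^{k+1+a}(V\otimes K^2)$, starting from the weight $k+1-a\le1$. Hence it is surjective. Now apply the surjection $\Sym^kV\to W_J$ given by $p^k\mapsto\prod_{i\in J}L_i(p)$.
\end{proof}

The second lemma is a form of the Dedekind--Mertens lemma.

\begin{lemma}\label{DM} If $\psi$ has degree $q$ and $N\ge{n+q\choose n}$, then $c(\varphi)^Nc(\varphi\psi)=c(\varphi)^{N+1}c(\psi)$.
\end{lemma}

\begin{proof} The inclusion $\subset$ is clear. Let $\tau$ be a functional vanishing on the left hand side. Then $\tau\big(\psi(p)\varphi(p_0)\cdots\varphi(p_N)\big)$ is a form of degree $q$ in $p$ that vanishes at $p_0,\dots,p_N$. It is zero when these points are general, and hence always. So $\tau$ vanishes on the right hand side.
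\end{proof}

\section{Admissible types and the Hilbert function}\label{types}

The \emph{level} of $z_j$ in a monomial is the exponent of $z_{j0}$. The \emph{type} of the monomial is the list of its $d$ levels in decreasing order. The spaces $A_m$ and $B_m$ are graded by the sum of the levels.

For $I\subset[d]$ we put $y_I=\prod_{j\in I}z_{j0}$. We also write $\bar L_j=L_j|_{x_0=0}$ and $\bar W_I=c(\prod_{j\in I}\bar L_j)$.

\begin{defi}\label{admissible}{\rm Let $\mu=(\mu_1\ge\dots\ge\mu_d)$ be a type occurring in $A_m$. Set $\mu_0=m$, $\mu_{d+1}=0$ and $\gamma_k(\mu)=\mu_k-\mu_{k+1}$. To a nonempty interval $J=\{a+1,\dots,a+q\}$ we attach the numbers
$$u=\mu_{a+q},\quad v=\mu_{a+1},\quad N={n+q\choose n},\quad t=v-u+q^2,\quad \ell=N+t.$$
We call $\mu$ \emph{admissible} if $[d]$ can be divided into intervals, called \emph{blocks}, each of which satisfies
\begin{equation}\label{gap}
\gamma_a(\mu)>10(q\ell)^2\quad\hbox{and}\quad\gamma_{a+q}(\mu)>10(q\ell)^2.
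\end{equation}
The indices $a$ and $a+q$ are called \emph{cuts}. The indices $k$ with $a<k<a+q$ are \emph{interior} to $J$.
}\end{defi}

We first construct elements adapted to a single interval. Let $J=\{a+1,\dots,a+q\}$, where we allow $q=0$, and put $I=\{1,\dots,a\}$ and $H=\{a+q+1,\dots,d\}$. For $g\in A_s$, let $\reg(g)$ be the sum of the terms of $g$ in which $z_j$ has level $s$ for all $j\in I$ and level $0$ for all $j\in H$. We call these terms \emph{regular}. Since $s$ and $0$ are the extreme values of a level, $\reg(gg')=\reg(g)\reg(g')$.

\begin{lemma}\label{local} If $q=0$, then $\reg(B_s)=y_I^s\,\bar W_H^s$. If $q\ge1$, $N={n+q\choose n}$ and $t\ge0$, then
$$\reg(B_{N+t})\supset y_I^{N+t}\,y_J^N\,\bar W_H^{N+t}\,W_J^t.$$
\end{lemma}

\begin{proof} Put $\varphi=\prod_{j\in H}\bar L_j$ and $\psi=\prod_{j\in J}L_j$. The regular part of $L_1\cdots L_d$ is $x_0^ay_I\varphi\psi$, so $\reg(W)=y_I\,c(\varphi\psi)$. This settles the case $q=0$. The terms of $\varphi\psi$ divisible by $x_0^q$ show that $\reg(W)\supset y_Iy_J\,c(\varphi)$. Therefore $\reg(B_{N+t})$ contains $y_I^{N+t}y_J^Nc(\varphi)^Nc(\varphi\psi)^t$, and we apply Lemma \ref{DM} $t$ times.
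\end{proof}

For a type $\nu$ we write $\|\nu\|^2=\sum\nu_j^2$ and $\sigma_k(\nu)=\nu_1+\dots+\nu_k$.

\begin{propos}\label{triangular} Let $\mu$ be admissible, and let $f\in A_m$ involve only monomials of type $\mu$. Then there is $g\in B_m$ such that $g-f$ involves only types $\nu$ with $\|\nu\|<\|\mu\|$.
\end{propos}

\begin{proof} \emph{Step 1: construction.} Attach to each block the window $[u-N,u+t]$, of length $\ell$. By (\ref{gap}) these windows are disjoint and lie in $[0,m]$. Their complement consists of one interval for each cut $a$; call its length $r_a$. We consider products $g=\prod_ig_i\in B_m$ with one factor for each cut and one for each block, chosen as follows.

For a cut $a$, regarded as an interval with $q=0$, the factor lies in $B_{r_a}$. Its regular part is an arbitrary element of $y_I^{r_a}\bar W_H^{r_a}$.

For a block $J$, the factor lies in $B_\ell$ and has regular part $y_I^\ell\, y_J^N\,\omega\, f_J$. Here $\omega\in\bar W_H^\ell$ is arbitrary. The polynomial $f_J$ is any symmetric polynomial in $(z_j)_{j\in J}$, of degree $t$ in each vector, all of whose monomials have levels $(\mu_j-u)_{j\in J}$ up to order. Since $t\ge q^2$, Theorem \ref{quadratic} gives $f_J\in W_J^t$.

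These factors exist by Lemma \ref{local}, and we take them homogeneous for the sum of the levels. All regular terms of $g_i$ have the same type $\mu^{(i)}$, and $\sum_i\mu^{(i)}=\mu$.

\smallskip
\emph{Step 2: the types occurring in $g$.} Choose a monomial of type $\nu^{(i)}$ in each $g_i$, and let $\nu$ be the type of their product. Put
$$D_k^{(i)}=\sigma_k(\nu^{(i)})-\sigma_k(\mu^{(i)}),\qquad D_k=\sigma_k(\nu)-\sigma_k(\mu)\le\sum_iD^{(i)}_k.$$
Suppose that $g_i$ belongs to the interval $\{a+1,\dots,a+q\}$. For $k\le a$ and for $k\ge a+q$, the number $\sigma_k(\mu^{(i)})$ is as large as the degree and the total level of $g_i$ allow. So $D^{(i)}_k\le0$ for these $k$. For interior $k$ we have $D_k^{(i)}\le q\ell$. If $D^{(i)}_a=D^{(i)}_{a+q}=0$, then a permutation of the chosen monomial is regular. As $g_i$ is symmetric, this forces $\nu^{(i)}=\mu^{(i)}$.

It follows that $D_k\le0$ at every cut, and that $D_k\le q\ell$ at the interior indices of a block. Moreover, $D_k$ can be positive at an interior index only if the integer $E=|D_a|+|D_{a+q}|$ of that block is at least $1$.

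Since $D_0=D_d=0$, summation by parts gives
\begin{equation}\label{abel}
\|\nu\|^2-\|\mu\|^2=\sum_{k=1}^{d-1}D_k\,\big(\gamma_k(\nu)+\gamma_k(\mu)\big).
\end{equation}
Consider a block with $D_k>0$ for some interior $k$, and let $k'$ and $k''$ be the first and the last such index. Since $\nu$ is decreasing,
$$\nu_{k'}\le\frac{\sigma_{k'}(\nu)-\sigma_a(\nu)}{k'-a}\le v+q\ell+|D_a|,$$
$$\nu_{k''+1}\ge\frac{\sigma_{a+q}(\nu)-\sigma_{k''}(\nu)}{a+q-k''}\ge u-q\ell-|D_{a+q}|.$$
So the interior indices of this block contribute to (\ref{abel}) at most
$$q\ell\,\big(2(v-u)+2q\ell+E\big)\le5(q\ell)^2E.$$
A cut $a$ contributes at most $-|D_a|\gamma_a(\mu)$, and it is adjacent to at most two blocks. By (\ref{gap}), the sum (\ref{abel}) is negative if $D_a\ne0$ for some cut $a$. Otherwise $D_k\le0$ for all $k$, so $\mu$ dominates $\nu$. In both cases, either $\nu=\mu$ or $\|\nu\|<\|\mu\|$.

\smallskip
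\emph{Step 3: the terms of type $\mu$.} For an element of $A_m$, call \emph{$\mu$-part} the sum of its terms in which each block $J$ carries the levels $(\mu_j)_{j\in J}$ in some order. By symmetry, the $\mu$-part determines all the terms of type $\mu$.

Suppose that a product of monomials of the $g_i$ contributes to the $\mu$-part of $g$. For each cut $a$, the levels of $z_1,\dots,z_a$ in the $i$-th monomial add up to at most $\sigma_a(\mu^{(i)})$. Their total over $i$ is $\sigma_a(\mu)$, so equality holds for each $i$, and all the monomials are regular. Hence the $\mu$-part of $g$ is $\prod_i\reg(g_i)$.

Let $J_1,\dots,J_r$ be the blocks in their natural order, and put $H_i=J_{i+1}\cup\dots\cup J_r$. Up to a fixed product of powers of the $y_{J_i}$, the $\mu$-parts of our products span the sum of the spaces
$$f_{J_1}\cdots f_{J_r}\,\bar W_{H_0}^{n_0}\bar W_{H_1}^{n_1}\cdots\bar W_{H_r}^{n_r}.$$
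Here the exponents are fixed, and for $i\ge1$ the exponent $n_i$ is at least the number $N$ of the block $J_i$. Apply Lemma \ref{DM} for $i=1,\dots,r$ in turn, with $\varphi=\prod_{j\in H_i}\bar L_j$ and $\psi=\prod_{j\in J_i}\bar L_j$. We obtain
$$\bar W_{H_0}^{n_0}\cdots\bar W_{H_r}^{n_r}=\prod_{i=1}^r\bar W_{J_i}^{\,n_0+\dots+n_{i-1}}.$$

The monomials allowed in $f_J$ have degree at least $t-(v-u)=q^2$ in $(z_{j1},\dots,z_{jn})$ for each $j\in J$. Apply Lemma \ref{division} in these variables, to the block and the empty set, and then average over the permutations of the block. We find that the spaces $f_J\bar W_J^s$ span all symmetric polynomials in $(z_j)_{j\in J}$ that have degree $t+s$ in each vector and the same levels as $f_J$. Hence the $\mu$-part of $f$ is a linear combination of $\mu$-parts of our products. By Step 2, the same combination of the products is the required element.
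\end{proof}

It remains to see that most types are admissible.

\begin{lemma}\label{scales} For every $Q\ge1$ there is $G=G(n,Q)$ with the following property. If $\gamma_0(\mu)>G$, $\gamma_d(\mu)>G$, and no $Q$ consecutive gaps $\gamma_k(\mu)$ are all at most $G$, then $\mu$ is admissible.
\end{lemma}

\begin{proof} Put $G_0=0$, $G_{i+1}=10Q^2\big({n+Q\choose n}+QG_i+Q^2\big)^2$ and $G=G_Q$. Cut $[d]$ at the gaps larger than $G$. Each piece has at most $Q$ elements, and hence at most $Q-1$ inner gaps. So for each piece there is $i<Q$ such that none of its inner gaps lies in $(G_i,G_{i+1}]$. Cut the piece at its gaps larger than $G_i$. The resulting blocks have $q\le Q$ and $v-u\le QG_i$, and the gaps next to them exceed $G_{i+1}$. This gives (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}] By Remark \ref{dual} it suffices to prove (i). The orbit sums of monomials form a basis of $A_m$, indexed by the multisets of $d$ monomials of degree $m$ in $n+1$ variables. By Proposition \ref{triangular}, $\dim B_m$ is at least the number of multisets of admissible type.

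Let $M={m+n\choose n}$. Choose a multiset uniformly at random and order it at random. This is P\'olya's urn scheme. So $k$ given positions carry $k$ given monomials with probability at most $k!/\big(M(M+1)\cdots(M+k-1)\big)\le k!/M^k$. Also, the proportion of the $M$ monomials having any given level is at most $n/m$.

Take $Q\ge1+1/\varepsilon$, and $G$ as in Lemma \ref{scales}. If the type is not admissible, then either some level is within $G$ of $0$ or $m$, or some $Q+1$ levels are within $QG$ of one another. The probability of this is at most
$$2(G+1)\frac{nd}{m}+(Q+1)!\;d^{Q+1}\Big(\frac{(2QG+1)n}{m}\Big)^Q.$$
If $m\ge d^{1+\varepsilon}$, then $d\,(d/m)^{Q-1}\le1$, and the bound is at most $C(n,\varepsilon)\,d/m$.
\end{proof}

\section{Power sums and truncated symmetric polynomials}\label{power}

From now on we set $z_{j0}=1$ and $z_j=(z_{j1},\dots,z_{jn})$. Let $P=K[z_1,\dots,z_d]$, and let $\Lambda\subset P$ be the ring of symmetric polynomials. We call total degree in $P$ \emph{weight}. The space $S_j(a)$ now consists of the polynomials of degree at most $a$ in $z_j$.

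For $\alpha\in\NN^n$, the elementary multisymmetric polynomial $e_\alpha$ and the power sum $p_\alpha$ are defined by
$$\prod_{j=1}^d(1+z_{j1}x_1+\dots+z_{jn}x_n)=\sum_\alpha e_\alpha x^\alpha,\qquad p_\alpha=\sum_{j=1}^dz_j^\alpha.$$
Thus $B_m$ is the space of polynomials of degree at most $m$ in the $e_\alpha$. It is classical that the $e_\alpha$ generate $\Lambda$ (see \cite[Chapter 4]{GKZ}). Taking logarithms, we get
\begin{equation}\label{newton}
\log\sum_\alpha e_\alpha x^\alpha=\sum_{\alpha\ne0}(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}\,p_\alpha x^\alpha.
\end{equation}

Fix $w\ge1$. Let $\mathfrak a_w\subset P$ be the ideal spanned by the monomials of degree greater than $w$ in some $z_j$. The ring $P$ acts on linear functionals $T:P/\mathfrak a_w\to K$ by $(fT)(g)=T(fg)$. We say that $T$ has weight $r$ if it vanishes in all other weights. We will keep track of the dimension of the module $PT$, which is at most $(w+1)^{nd}$. It matters that this module is generated under all polynomials, and not only the symmetric ones.

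\begin{nota}{\rm Let $\kappa=\lceil(2d)^{1/3}\rceil$. Let $\alpha\in\NN^n$ be a primitive vector, and let $\alpha_{i_0}$ be a largest coordinate. We call $\alpha$ \emph{large} if
$$\alpha_{i_0}\prod_{i\ne i_0}(\kappa\alpha_i+1)\ge2d,$$
and \emph{small} otherwise.

Fix real numbers $\lambda_1,\dots,\lambda_n$ that are linearly independent over $\mathbb Q$. The \emph{slope} of a nonzero $\beta\in\NN^n$ is $\lambda\cdot\beta/|\beta|$. Two vectors have the same slope only if they are proportional. We call $T$ \emph{$\alpha$-reduced} if $e_\beta T=0$ for all $\beta\ne0$ of smaller slope than $\alpha$.
}\end{nota}

\begin{lemma}\label{count} We have $\sum_{\alpha\ \mathrm{small}}1/|\alpha|\le7n^3\kappa$.
\end{lemma}

\begin{proof} Since $\kappa^3\ge2d$, a small vector has at most three nonzero coordinates. Those with one contribute at most $n$. If there are two, say $a\ge b$, then $ab<\kappa^2$. Each choice of their positions contributes at most $\sum_a\min(a,\kappa^2/a)/a\le2\kappa$. If there are three, say $a\ge b,c$, then $abc<\kappa$. Each choice of positions then contributes at most $\sum_{b,c}\kappa\,(bc)^{-3/2}<7\kappa$. Adding up gives the bound.
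\end{proof}

\begin{rem}\label{ray}{\rm Let $T$ be $\alpha$-reduced. The slope of a sum of vectors is a weighted average of their slopes. So (\ref{newton}) has two consequences for the action on $PT$. First, $p_\beta$ acts as zero if $\beta$ has smaller slope than $\alpha$. Second, $p_{k\alpha}$ acts as a nonzero constant times the coefficient of $t^k$ in $\log\sum_{i\ge0}e_{i\alpha}t^i$.
}\end{rem}

The matrix in the next proof is a submatrix of the classical moment matrix of $d$ points.

\begin{lemma}\label{rank} If $\alpha$ is large, $T$ is $\alpha$-reduced and $k\ge\kappa$, then
$$\dim P(p_{k\alpha}T)\le\tfrac12\dim PT.$$
\end{lemma}

\begin{proof} We may assume that $\alpha_1$ is a largest coordinate. The set
$$X=\{\beta\in\NN^n\ |\ \beta_1<\alpha_1,\ \beta_i\le k\alpha_i\hbox{ for }i\ge2\}$$
has at least $2d$ elements. Put $U=PT$, and let $\Phi$ be the endomorphism of $U^X$ with entries
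$$\Phi_{\beta\beta'}=p_{\beta+k\alpha-\beta'}=\sum_{j=1}^dz_j^\beta\,z_j^{k\alpha-\beta'}.$$
This formula factors $\Phi$ through $U^d$, so the rank of $\Phi$ over $K$ is at most $d\dim U$.

The linear function $\eta(\beta)=|\alpha|\,\lambda\cdot\beta-(\lambda\cdot\alpha)\sum_i\beta_i$ has kernel $\mathbb Z\alpha$ on $\mathbb Z^n$. It is therefore injective on $X$. If $\eta(\beta)<\eta(\beta')$, then $\beta+k\alpha-\beta'$ has smaller slope than $\alpha$, and $\Phi_{\beta\beta'}$ acts as zero by Remark \ref{ray}. So $\Phi$ is triangular when $X$ is ordered by $\eta$, and all its diagonal entries are $p_{k\alpha}$. Hence $2d\dim(p_{k\alpha}U)\le d\dim U$.
\end{proof}

\begin{lemma}\label{ci} Give the variable $c_i$ degree $i$, and let $s_j$ be the coefficient of $t^j$ in $\log(1+c_1t+\dots+c_Ht^H)$. For $k\ge0$, the ideal $(s_{k+1},\dots,s_{k+H})$ of $K[c_1,\dots,c_H]$ contains every monomial of degree greater than $Hk$.
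\end{lemma}

\begin{proof} At a common zero, write $1+\sum c_it^i=\prod(1-\rho_it)$. Then $H$ consecutive power sums of the $\rho_i$ vanish. The Vandermonde determinant of the distinct nonzero $\rho_i$ shows that there are none. So the $s_j$ form a regular sequence, and the top degree of the quotient is $\sum_{i=1}^H(k+i)-\sum_{i=1}^Hi=Hk$.
\end{proof}

\begin{propos}\label{key} Put
$$M=7n^3\kappa w+(\kappa+1)\,nd\log_2(w+1).$$
Let $T\ne0$ be a symmetric functional on $P/\mathfrak a_w$ of weight $r$. If $e_\beta T=0$ whenever $|\beta|>h$, then $r\le hM$.
\end{propos}

\begin{proof} We go through the primitive vectors $\alpha$ with $|\alpha|\le h$ in order of increasing slope. At the stage of $\alpha$ we multiply $T$ by homogeneous symmetric polynomials, keeping it nonzero, until it is killed by all the $e_{i\alpha}$ with $i\ge1$. Thus $T$ is $\alpha$-reduced when this stage begins. Put $H=\lfloor h/|\alpha|\rfloor$ and $c_i=e_{i\alpha}$ for $1\le i\le H$. The $e_{i\alpha}$ with $i>H$ kill $T$ by hypothesis.

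\smallskip
{\bf CASE $\alpha$ small:} Multiply $T$ by a monomial in the $c_i$ of largest weight among those that do not kill $T$. For $k>w/|\alpha|$ we have $p_{k\alpha}\in\mathfrak a_w$. By Remark \ref{ray} and Lemma \ref{ci}, the monomial has weight at most $Hw\le hw/|\alpha|$.

\smallskip
{\bf CASE $\alpha$ large:} As long as $p_{k\alpha}T\ne0$ for some $k$ with $\kappa<k\le\kappa+H$, multiply $T$ by such a power sum. Its weight is at most $(\kappa+1)h$, and $\dim PT$ is at least halved by Lemma \ref{rank}. When this is no longer possible, multiply by a monomial $f$ in the $c_i$ of largest weight with $fT\ne0$. By Remark \ref{ray} and Lemma \ref{ci}, this weight is at most $\kappa H|\alpha|\le\kappa h$. If $f\ne1$, then $f^2$ kills $PT$, so again $\dim PT$ is at least halved.

\smallskip
At the end, $T$ is a nonzero homogeneous symmetric functional killed by all the $e_\beta$ with $\beta\neq0$. These generate $\Lambda$, so $T$ has weight zero. Hence $r$ is the total weight of the multipliers. The small vectors account for at most $7n^3\kappa wh$, by Lemma \ref{count}. The dimension can be halved at most $nd\log_2(w+1)$ times, so the large vectors account for at most $(\kappa+1)h\,nd\log_2(w+1)$.
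\end{proof}

\begin{corol}\label{truncated} If $m>M\log(dw)$, then every symmetric polynomial is congruent modulo $\mathfrak a_w$ to an element of $B_m$.
\end{corol}

\begin{proof} Otherwise, as all the spaces are graded, some symmetric functional $T\ne0$ on $P/\mathfrak a_w$ of weight $r\le dw$ vanishes on $B_m$. If $r>0$, choose $\beta$ with $e_\beta T\ne0$ and $|\beta|$ maximal. Proposition \ref{key} gives $|\beta|\ge r/M$, so $e_\beta T$ has weight at most $r(1-1/M)$. After at most $m$ such steps we reach a nonzero functional of weight zero. Then $T$ is nonzero on a product of at most $m$ of the $e_\beta$, a contradiction.
\end{proof}

\section{The Split variety and its normalization}\label{conductor}

We now turn the congruence of Corollary \ref{truncated} into an equality. Each error term has high degree in only a few of the vectors. Lemma \ref{division} lowers these degrees to $d$, and this halves the weight.

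Let $d\ge2$, and let $m_1$ be the least integer allowed by Corollary \ref{truncated} for $w=2d$. Then $m_1=O(n^3d^{4/3}\log^2d)$, with an absolute constant.

\begin{propos}\label{halving} For every $i\ge0$, each homogeneous $f\in A_d$ of weight less than $2^i$ lies in $B_{im_1}$.
\end{propos}

\begin{proof} We use induction on $i$, the case $i=0$ being trivial. Let $f$ have weight $r<2^i$. Choose $g\in B_{m_1}$, homogeneous of weight $r$, with $g-f\in\mathfrak a_{2d}$. Let $\theta_j$ be the linear operator that keeps the monomials of degree greater than $2d$ in $z_j$ and kills the others. Put $\theta_I=\prod_{j\in I}\theta_j$. No monomial of $f$ lies in $\mathfrak a_{2d}$, so
$$f=\prod_{j=1}^d(1-\theta_j)\,g=\sum_{I\subset[d]}(-1)^{|I|}\,\theta_Ig.$$
If $\theta_Ig\ne0$, then $2d|I|\le r$, so that $d|I|<2^{i-1}$.

Let $J$ be the complement of $I$. The space $W_J^{m_1}\prod_{j\in I}S_j(m_1+d)$ contains $g$ and is stable under $\theta_I$. By Lemma \ref{division} it equals $B_{m_1}\prod_{j\in I}S_j(d)$. Hence $f$ is a sum of products $g'f'$, where $g'\in B_{m_1}$ and $f'$ is a monomial of weight less than $2^{i-1}$ and of degree at most $d$ in each vector.

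Now average over the symmetric group. This fixes $f$ and each $g'$. It turns each $f'$ into an element of $A_d$ of the same weight, which lies in $B_{(i-1)m_1}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] The elements of $A_d$ have weight at most $d^2$. So Proposition \ref{halving} gives $A_d\subset B_m$ for every
$$m\ge m_1(\lfloor2\log_2d\rfloor+1)=O(n^3d^{4/3}\log^3d).$$
For $w\le d$ we have $A_w\subset A_d$. For $w>d$, Lemma \ref{division} with $I=[d]$, followed by averaging, gives $A_w=B_{w-d}A_d$. In both cases $A_w\subset B_{w+m}$, which is the first assertion.

In homogeneous coordinates this inclusion reads $(z_{10}\cdots z_{d0})^mA_w\subset B_{w+m}$. The product $z_{10}\cdots z_{d0}$ is the value of $L_1\cdots L_d$ at $(1,0,\dots,0)$. The second assertion follows by $GL(V)$-equivariance.
\end{proof}

Forms divisible by a high power of a linear form are the padded polynomials of \cite{KL}. Equations of low degree cannot distinguish them from completely decomposable forms.

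\begin{corol}\label{padded} Let $d$ and $m$ be as in Theorem \ref{B}, and let $b\ge m$. Every equation of degree $d$ of $\Split_b(\PP n)$ vanishes on all the forms $L^mF$ with $L$ linear and $F$ of degree $b-m$.

In particular, fix $n$ and $\varepsilon>0$ and let $b\to\infty$. Then the equations of degree at most $b^{3/4-\varepsilon}$ have a common linear space of zeros of dimension $(1-o(1)){n+b\choose n}$.
\end{corol}

\begin{proof} By Theorem \ref{B}, the product $\prod_jL(z_j)^mF(z_j)$ lies in $B_b$. Now use Remark \ref{dual}. For the second statement, a single $m=o(b)$ serves for all the degrees in question, and there are no linear equations.
\end{proof}

\section{Appendix}

We close with the lower bounds mentioned in the introduction. Assume $n\ge2$.

\begin{rem}{\rm Part (i) of Theorem \ref{A} cannot be extended below $m=d$. Fix $0<c<1$ and take $m=\lfloor cd\rfloor$. As $d\to\infty$,
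$$\log\dim\Sym^m(\Sym^dV)\sim c(n-1)d\log d,\qquad \log P_{d,n}(m)\sim(n-1)d\log d.$$
Hence $H_{d,n}(m)/P_{d,n}(m)$ tends to $0$, whereas it tends to $1$ for $m\ge d^{1+\varepsilon}$.
}\end{rem}

\begin{propos} If $A_w\subset B_{w+m}$ for all $w$, in the affine notation of section \ref{power}, then $m\ge d-2$.
\end{propos}

\begin{proof} Suppose $m+3\le d$, and let $F$ be a quadric of rank three. Brill's equations for $\Split_{m+2}(\PP n)$ have degree $m+3$ and define this variety as a set. So one of them is nonzero at $x_0^mF$. Multiplying it by a power of a coordinate that is nonzero there, we get an equation of degree $d$ that does not vanish at $x_0^mF$. This contradicts the argument of Corollary \ref{padded}.
\end{proof}

For fixed $n\ge2$, the best additive term in Theorem \ref{B} therefore lies between $d-2$ and $d^{4/3+o(1)}$. We do not know its order of growth. Nor do we know whether $h_{m,d}$ is surjective for $m\ge d^{1+\varepsilon}$ and $d$ large.

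\begin{thebibliography}{McK}

\bibitem[AB]{AB} E. Arrondo, A. Bernardi, \emph{On the variety parametrizing completely decomposable polynomials}, J. Pure Appl. Algebra 215 (2011), 201--220.

\bibitem[Br1]{Br1} M. Brion, \emph{Stable properties of plethysm: on two conjectures of Foulkes}, Manuscripta Math. 80 (1993), 347--371.

\bibitem[Br2]{Br2} M. Brion, \emph{Sur certains modules gradu\'es associ\'es aux produits sym\'etriques}, S\'emin. Congr. 2, Soc. Math. France (1997), 157--183.

\bibitem[CIM]{CIM} M.-W. Cheung, C. Ikenmeyer, S. Mkrtchyan, \emph{Symmetrizing tableaux and the 5th case of the Foulkes conjecture}, arXiv:1509.03944.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Ha]{Ha} J. Hadamard, \emph{Sur les conditions de d\'ecomposition des formes}, Bull. Soc. Math. France 27 (1899), 34--47.

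\bibitem[Ho]{Ho} R. Howe, \emph{$(GL_n,GL_m)$-duality and symmetric plethysm}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 85--109.

\bibitem[Ik]{Ik} C. Ikenmeyer, \emph{On McKay's propagation theorem for the Foulkes conjecture}, preprint, 2015.

\bibitem[KL]{KL} H. Kadish, J. M. Landsberg, \emph{Padded polynomials, their cousins, and geometric complexity theory}, arXiv:1204.4693.

\bibitem[La]{La} J. M. Landsberg, \emph{Geometric complexity theory: an introduction for geometers}, arXiv:1305.7387.

\bibitem[Ma]{Ma} L. Manivel, \emph{Gaussian maps and plethysm}, in Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998.

\bibitem[McK]{McK} T. McKay, \emph{On plethysm conjectures of Stanley and Foulkes}, J. Algebra 319 (2008), 2050--2071.

\bibitem[MN]{MN} J. M\"uller, M. Neunh\"offer, \emph{Some computations regarding Foulkes' conjecture}, Experiment. Math. 14 (2005), 277--283.

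\bibitem[OA]{OA} OpenAI, \emph{Quadratic stabilization of the canonical Foulkes--Howe map}, preprint, September 2026, github.com/openai/math.

\bibitem[RSW]{RSW} C. Raicu, S. V Sam, J. Weyman, \emph{On some modules supported in the Chow variety}, arXiv:2108.10910.

\end{thebibliography}

\end{document}
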